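\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Equigeneric deformations on Enriques and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dedieu and Sernesi asked when a curve on a surface can be deformed to a nodal curve of the same geometric genus. We show that this fails in every genus $g\geq 4$ on every bielliptic surface and on some Enriques surfaces. In the other direction, on any Enriques surface we prove that a curve of geometric genus $g\geq 80$ has such a deformation, unless its normalization is a double cover of a rational or elliptic curve.
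\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective surface, and let $V_g(X)$ be the locus of its Hilbert scheme which parametrizes integral curves of geometric genus $g$. Problem A of Dedieu and Sernesi \cite{DS} asks whether a curve of $V_g(X)$ is a limit of nodal curves of $V_g(X)$.

The answer is positive for the plane and for the Hirzebruch surfaces, by work of Arbarello--Cornalba, Zariski and Harris; see \cite[Theorem B]{DS}. It is also positive for $g\geq 5$ in the primitive class of a general abelian or K3 surface \cite[Theorem 1.3 and the remark after it]{KLM}. Here we consider the surfaces whose canonical class is torsion and nonzero, that is, the Enriques and the bielliptic surfaces. On an Enriques surface the answer is known to be positive when the normalization of the curve has Clifford index at least $5$ \cite[Theorem B.5]{DS}. In each genus this leaves out, among others, all the curves of gonality at most $6$.

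We call a curve \emph{bielliptic} if it is a double cover of an elliptic curve. Our main theorem is:

\begin{theorem}\label{main}
Let $X$ be an Enriques surface, or a bielliptic surface with $2K_X\sim 0$, and let $g\geq 80$. Every curve of $V_g(X)$ whose normalization is neither hyperelliptic nor bielliptic is a limit of nodal curves of $V_g(X)$.
\end{theorem}

Here is the idea. Let $C$ be the normalization of the general curve of a component of $V_g(X)$. A tacnode or a triple point produces a function $z$ of degree at most $6$ on $C$. Since $z$ follows $C$ in all its deformations, its differential extends to the total space of the family. This gives a rank two bundle on $C$ with many sections, and from it we obtain a covering $C\to C_0$ such that the pairs of points in a fibre sweep out at most a threefold of $X\times X$. A local computation at the singular point shows that this is impossible. When $K_X$ pulls back to the trivial bundle on $C$, a shorter argument with the trace of a $2$-form is enough.

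In view of \cite{KLM} one could expect that no hypothesis on the normalization is needed in large genus. This is false.

\begin{theorem}\label{multiple}
Let $g\geq 4$. On every bielliptic surface $X$ there is a $(g-1)$-dimensional component of $V_g(X)$ whose general curve has a point with at least three branches. The same holds on the Enriques surfaces of Lieberman type.
\end{theorem}

On an Enriques surface there are also components of dimension $g$; see \cite{CDGK}, \cite{P}. They give counterexamples of a different kind.

\begin{theorem}\label{tacnodes}
There is an Enriques surface $X$ such that, for every $g\geq 4$, the locus $V_g(X)$ has a $g$-dimensional component whose general curve has at least $g+1$ tacnodes.
\end{theorem}

Being nodal is an open condition, so these components contain no nodal curve. Theorems \ref{multiple} and \ref{tacnodes} are proved in Section \ref{examples}. Theorem \ref{main} is deduced from Propositions \ref{split}, \ref{ramified} and \ref{unramified}.

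The normalizations in our examples are hyperelliptic when $2K_X\sim 0$, and trigonal when $K_X$ has order $3$. Hence neither the hyperelliptic exception nor the hypothesis $2K_X\sim0$ can be removed from Theorem \ref{main}. We do not know whether bielliptic normalizations really give exceptions, and we do not expect the bound $80$ to be optimal.

The extension of the differential of a pencil along the deformations which preserve it is used for trigonal curves in \cite[Lemma 3.3]{BPZ}. The passage from a rank two bundle with many sections to a divisor of small Clifford index follows Green and Lazarsfeld \cite{GL}, and the use of traces of $2$-forms goes back to Mumford \cite{M}. The idea of creating multiple points by isogenies comes from curves of genus $2$ on abelian surfaces; see Knutsen's example in \cite[Section 4]{DS}, and \cite{KL}. The surface of Theorem \ref{tacnodes} is obtained by the base change construction of Kond\=o and Hulek--Sch\"utt \cite{HS}. Families of curves on such surfaces are studied by Pesatori \cite{P}.

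\medskip
\noindent{\bf 2020 Mathematics Subject Classification: 14H10, 14J28, 14H51.}

\section{A local lemma}

Let $\Delta$ be a disc with coordinate $t$ and let $U$ be a ball. We consider two distinct submersions $F_1,F_2\colon\Delta\times U\to\bC^2$ which agree for $t=0$, and we write
\[
F_i=x+tb_i+O(t^2),\qquad F_1-F_2=t^mc .
\]
Here $x,b_1,b_2$ are maps $U\to\bC^2$, and $m\geq1$ is chosen so that $c_0=c|_{t=0}$ is not identically zero.

\begin{lemma}\label{local}
Assume that a nonzero meromorphic $1$-form $\alpha$ on $\Delta\times U$ vanishes on $\ker dF_1$ and on $\ker dF_2$. Then the following hold at a general point $u\in U$.
\begin{enumerate}
\item The map $(x,[c_0])\colon U\dashrightarrow\bC^2\times\bP^1$ has rank at most $2$.
\item Suppose that $dx$ is surjective, and let $\alpha_0$ be the leading coefficient of the expansion of $\alpha$ in powers of $t$. There is a linear form $\ell\neq 0$ on $\bC^2$ such that
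\[
\alpha_0=\ell\circ dx+\ell(b_i)\,dt\quad(i=1,2),\qquad \ell(c_0)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point the two kernels have codimension $2$ and lie in the hyperplane $\ker\alpha$. So $(F_1,F_1-F_2)$ has rank at most $3$. If $\sigma$ is the standard $2$-form of $\bC^2$, we get $F_1^*\sigma\wedge(t^mc)^*\sigma=0$. Writing $c=(c',c'')$, we have
\[
(t^mc)^*\sigma=mt^{2m-1}dt\wedge(c'dc''-c''dc')+t^{2m}c^*\sigma .
\]
We divide by $t^{2m-1}$ and put $t=0$. This gives $x^*\sigma\wedge(c_0'dc_0''-c_0''dc_0')=0$, which is (1).

For (2), multiply $\alpha$ by a power of $t$ so that it is holomorphic at $(0,u)$, with value $\alpha_0\neq0$. Along $\Delta\times\{u\}$, near $t=0$, we have $\alpha=\ell_i(t)\circ dF_i$ with $\ell_i$ holomorphic. Therefore
\[
(\ell_2-\ell_1)\circ dF_1=\ell_2\circ d(t^mc).
\]
On vectors tangent to $U$ the right side is $O(t^m)$. Since $dx$ is surjective, $\ell_2-\ell_1=O(t^m)$. We set $\ell=\ell_1(0)=\ell_2(0)$. Evaluating the identity on $\partial/\partial t$ and taking the coefficient of $t^{m-1}$, we find $\ell(c_0)=0$.
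\end{proof}

\section{Equigeneric families and their tangent spaces}\label{families}

From now on $X$ is an Enriques or a bielliptic surface. By a theorem of Teissier, a family of curves of $V_g(X)$ over a normal base has a simultaneous normalization; see \cite[Section 1.1]{DS}.

Let $V\subset V_g(X)$ be an irreducible subvariety and let $U$ be a small ball around a general point of $V$. The normalizations form a smooth family $\cC\to U$ with a map $F\colon\cC\to X$. We write $f\colon C\to X$ for the central fibre and $T$ for the tangent space of $U$ at the centre, and we set
\[
\eta=f^*\omega_X,\qquad N=\omega_C\otimes\eta^{-1}.
\]
We shall attach to $C$ finitely many points, divisors, functions and coverings. They can all be chosen on the geometric generic fibre of the family. So we may assume that they vary holomorphically over $U$, and that the relations among them hold on every fibre.

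If $t$ is a local coordinate along the fibres of $\cC$, the characteristic map is
\[
\rho\colon T\to H^0(C,N),\qquad \rho(v)=(\partial_vF\wedge\partial_tF)\,dt.
\]
We recall the following known facts.

\begin{proposition}\label{char}
The map $\rho$ is injective. In particular $\dim V\leq g$, and $\dim V\leq g-1$ if $\eta\not\cong\cO_C$. If $V$ is a component of $V_g(X)$ and $g\geq3$, then $\rho$ is an isomorphism.
\end{proposition}

\begin{proof}
The injectivity is the lemma of Arbarello and Cornalba \cite[Section 2.2]{DS}. A component has dimension at least $\chi(N)=g-1$ \cite[Section 2]{DS}, which settles the case $\eta\not\cong\cO_C$. If $\eta\cong\cO_C$, then $f$ lifts to the canonical cover of $X$. This is a K3 or an abelian surface, and on it the lift moves in a family of dimension $g$; see \cite[Section 4]{DS} and \cite[Section 2]{CDGK}.
\end{proof}

Suppose that $f$ is an immersion, and let $p$ be a section of $\cC\to U$. We put $x=F\circ p\colon U\to X$. We denote by $\hat x\colon U\to\bP(T_X)$ the map which records the point $x$ and the tangent line of the branch corresponding to $p$.

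\begin{lemma}\label{jets}
Let $v\in T$. If $dx(v)=0$, then $\rho(v)$ vanishes at $p$. If $d\hat x(v)=0$, then $\rho(v)$ vanishes on $2p$.
\end{lemma}

\begin{proof}
Choose $t$ vanishing along $p$ and write $F=x+tb+O(t^2)$. Then
\begin{equation}\label{value}
\rho(v)(p)=(dx(v)\wedge b)\,dt.
\end{equation}
If $dx(v)=0$, the next term of $\rho(v)$ is $t(\partial_vb\wedge b)\,dt$.
\end{proof}

\section{Components without nodal curves}\label{examples}

\subsection{Proof of Theorem \ref{multiple}}

Let $X$ be a bielliptic surface. By the list of Bagnera and de Franchis \cite[Chapter VI]{B}, it has an \'etale cover of the form
\[
X'=(E\times J)/\langle(u,w)\mapsto(u+\tau,\zeta w)\rangle .
\]
Here $E$ and $J$ are elliptic curves, $\tau\in E$ has order $n\in\{2,3\}$, and $\zeta$ is a primitive $n$-th root of unity acting on $J$. The group $J_0=\ker(1-\zeta)\subset J$ has order $4$ if $n=2$, and order $3$ if $n=3$.

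Let $\lambda\colon E_1\to E$ be the isogeny dual to $E\to E/\langle\tau\rangle$. Then $\lambda(E_1[n])=\langle\tau\rangle$, and we choose $\tau_1\in E_1[n]$ with $\lambda(\tau_1)=\tau$. We obtain a bielliptic surface and an \'etale map
\begin{gather*}
S=(E_1\times J)/\langle(u,w)\mapsto(u+\tau_1,\zeta w)\rangle,\\
\mu\colon S\to X',\qquad (u,w)\mapsto(\lambda u,(1-\zeta)w).
\end{gather*}
We use the following curves of $S$:
\begin{itemize}
\item $J_u$ is the fibre over $u$ of the map $S\to\bar E=E_1/\langle\tau_1\rangle$;
\item for $w\in J_0$, $\Sigma_w$ is the image of $E_1\times\{w\}$. It is a section of $S\to\bar E$, and $n\Sigma_w$ is a fibre of $h\colon S\to J/\langle\zeta\rangle=\bP^1$.
\end{itemize}
We have $J_u^2=\Sigma_0^2=0$ and $J_u\Sigma_0=1$. Since $b_2(S)=2$, these two nef classes form a basis of $\operatorname{Num}(S)$.

Put $k=g-1\geq3$. The divisor $J_u+k\Sigma_0$ is ample, of arithmetic genus $g$, and it has $k$ independent sections. Hence the systems $|J_u+k\Sigma_0|$, for $u\in\bar E$, form an irreducible family $W$ of dimension $k$.

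\begin{lemma}\label{smooth}
The general curve $C$ of $W$ is smooth and irreducible of genus $g$, and $\omega_S|_C$ is not trivial.
\end{lemma}

\begin{proof}
A curve of $W$ has intersection number $1$ with $\Sigma_0$. So it is the sum of an integral curve $C'\equiv J_u+k'\Sigma_0$, with $0\leq k'\leq k$, and of a divisor supported on fibres of $h$. The curve $C'$ depends on at most $\max(k',1)$ parameters, and the rest on at most $(k-k')/2$. If $k'<k$ the total is less than $k$. Thus the general $C$ is integral.

Its normalization does not lift to $E_1\times J$. Indeed a lift would meet $E_1\times\{0\}$ once, so it would be the graph of a map $J\to E_1$, and such graphs move in families of dimension $1$. Hence $\eta$ is not trivial. By Proposition \ref{char} the geometric genus of $C$ is at least $k+1=g$.
\end{proof}

Such a curve meets each $\Sigma_w$ in a single point $p_w$.

\begin{lemma}\label{points}
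The points $p_w$, for $w\in J_0$, have the same image under $\mu$.
\end{lemma}

\begin{proof}
Let $C\in|J_u+k\Sigma_0|$, and identify $\Sigma_w$ with $\bar E$. Then $\cO_{\bar E}(p_w-u)=\cO_S(k\Sigma_0)|_{\Sigma_w}$, and this bundle becomes trivial on $E_1$. The kernel of the pull-back $\bar E=\operatorname{Pic}^0(\bar E)\to\operatorname{Pic}^0(E_1)$ is $E_1[n]/\langle\tau_1\rangle$. This subgroup is killed by the map $\bar E\to E/\langle\tau\rangle$ induced by $\lambda$. So $\mu(p_w)$ is the class of $(\lambda u,0)$ for every $w\in J_0$.
\end{proof}

We now map the curves of $W$ to $X$. Their images form a family of dimension $g-1$, so by Proposition \ref{char} the general one has geometric genus at least $g-1$. If $C$ were not birational to its image, the Hurwitz formula would give $g-1\geq2(g-2)$, against $g\geq4$. We thus get an irreducible family $W_X\subset V_g(X)$ of dimension $g-1$. By Lemmas \ref{smooth} and \ref{points}, its general curve has $\eta\not\cong\cO_C$ and has a point with at least $|J_0|\geq3$ branches.

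Let $V$ be a component of $V_g(X)$ containing $W_X$. The triviality of $\eta$ is preserved under specialization in a simultaneous normalization, so $\eta$ is nontrivial for the general curve of $V$. Then $\dim V\leq g-1$ and $W_X$ is dense in $V$. This proves the theorem for bielliptic surfaces. Note that $h|_C$ has degree $n$, so $C$ is hyperelliptic or trigonal.

An Enriques surface of \emph{Lieberman type} is the quotient $X$ of the Kummer surface of $E\times J$ by the free involution induced by
\[
\epsilon(u,w)=(u+\tau,\tau'-w),
\]
where $\tau\in E$ and $\tau'\in J$ have order $2$. After a change of origin on $J$, the surface $X'=(E\times J)/\epsilon$ has the form considered above, with $n=2$. The natural map $X'\dashrightarrow X$ is defined and \'etale outside a finite set. The family $W$ is stable under the translations of $E_1$, so the general curve $\mu(C)$ avoids this set. The two previous paragraphs then apply without change. \qed

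\subsection{Proof of Theorem \ref{tacnodes}}

Let $R\to\bP^1$ be the relatively minimal rational elliptic surface
\[
y^2=x^3-28(5+8s^2)\,x-80(7+20s^2).
\]
The fibre over $s=0$ is smooth. So are the fibres over $s=\pm\frac12$, where the cubic equals $(x-16)(x+6)(x+10)$. The base change $w^2=1-4s^2$ is a double cover $Y\to R$ branched along the last two fibres. Hence $Y$ is a K3 surface. We call $j$ the covering involution.

For $r=1+2s^2+6s^4+20s^6$ we have the identity
\[
(1-4s^2)\,r^2=1-140s^8-224s^{10}-560s^{12}-1600s^{14}.
\]
It says that $P=(s^{-4},\,wr\,s^{-6})$ is a section of the elliptic fibration of $Y$. Let $t_P\in\operatorname{Aut}(Y)$ be the translation by $P$. Since $j$ sends $P$ to $-P$, the map $\epsilon=t_P\circ j$ is an involution. It preserves only the two fibres with $w=0$, and on them it is the translation by $(16,0)$. So $\epsilon$ has no fixed point, and $X=Y/\epsilon$ is an Enriques surface.

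Let $Y_0$ be the fibre over $(s,w)=(0,1)$. The local parameter $x/y$ along the zero section takes on $P$ the value $s^2/(wr)$. Therefore, near any point of $Y_0$, if $u$ is a local additive coordinate on the fibres, we have
\begin{equation}\label{translation}
t_P(s,u)=(s,\,u+as^2+O(s^3)),\qquad a\neq0.
\end{equation}

The surface $R$ is a blow-up of $\bP^2$ at nine possibly infinitely near points. The first two blow-ups give birational morphisms from $R$ onto $\bF_1$ and onto one of $\bF_0$, $\bF_2$. One of these two surfaces has a very ample system of sections with self-intersection $g-1$. Its pull-back is a base point free system $|\Gamma|$ on $R$, of dimension $g$, with $-K_R\cdot\Gamma=g+1$. The general $\Gamma$ is smooth and rational, and it meets each of the fibres over $s=0,\pm\frac12$ transversally in $g+1$ points. Its inverse image $C\subset Y$ is a smooth hyperelliptic curve of genus $g$.

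We have $\epsilon(C)=t_P(C)$. By \eqref{translation}, the curves $C$ and $\epsilon(C)$ are distinct, and they meet with multiplicity exactly $2$ at each point of $C\cap Y_0$. The map $Y\to X$ is \'etale and is injective on $Y_0$. So $C$ maps birationally onto a curve of $X$ with at least $g+1$ tacnodes. These curves form a family of dimension $g$, which is dense in a component of $V_g(X)$ by Proposition \ref{char}. \qed

\section{Persistent singularities and pencils}

In this section we assume that $2K_X\sim0$ and $g\geq80$. We let $V$ be a component of $V_g(X)$ and keep the notation of Section \ref{families}. We identify $T$ with $H^0(N)$ by means of $\rho$. We shall derive a contradiction from the hypothesis
\begin{itemize}
\item[$(*)$] $C$ is neither hyperelliptic nor bielliptic, and $f(C)$ is not nodal.
\end{itemize}
We fix a trivialization of $\omega_X^{\otimes2}$. Its local square roots are $2$-forms $\sigma$, defined up to sign.

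The bundle $N$ has no base point. Indeed a base point $p$ would give $\eta\cong\cO_C(q-p)$ with $q\neq p$, and then $2p\sim2q$. By the formula for $\rho$, it follows that $f$ is an immersion and that $F$ is a submersion along $C$.

Since $f(C)$ is immersed and not nodal, there are distinct points $p_1,\dots,p_d$ of $C$ with the same image, such that one of the following holds:
\begin{itemize}
\item $d=2$ and the two branches are tangent;
\item $d=3$ and the three branches are pairwise transversal.
\end{itemize}
We set $D=p_1+\dots+p_d$. The maps $F\circ p_i$ are all equal to one map $x\colon U\to X$. We let $\hat x$ be the lift of $x$ defined by the branch $p_1$; for $d=2$ it is also the lift defined by $p_2$.

Near $p_i$ we write $F=x+t_ib_i+O(t_i^2)$. In both cases there is a relation
\begin{equation}\label{relation}
a_1b_1+\dots+a_db_d=0,\qquad a_i\neq0\ \text{for all } i.
\end{equation}
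By \eqref{value}, the divisor $D$ imposes at most $d-1$ conditions on $H^0(N)$.

\subsection{The case $\eta\cong\cO_C$}

\begin{proposition}\label{split}
Under the hypothesis $(*)$, the bundle $\eta$ is not trivial.
\end{proposition}

\begin{proof}
Suppose that it is, so that $N=\omega_C$. As $C$ is not hyperelliptic, we have $d=3$, the system $|D|$ is a base point free $g^1_3$, and $D$ imposes exactly two conditions. By Lemma \ref{jets}, $dx$ has rank $2$ and kernel $H^0(\omega_C(-D))$.

The sign of $F^*\sigma$ can now be chosen globally on $\cC$. The trace of this form under the triple covering $\cC\to\bP^1\times U$ is a holomorphic $2$-form, so it is the pull-back of a form $\kappa$ on $U$. We can compute $\kappa$ on any reduced fibre of the pencil. The fibre $D$ gives
\[
\kappa=(\pm1\pm1\pm1)\,x^*\sigma .
\]
The coefficient is odd, so $\kappa$ induces a nondegenerate form on the plane $T/H^0(\omega_C(-D))$.

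Let $Q=q_1+q_2+q_3$ be another reduced fibre. By \eqref{value}, the differential of $F\circ q_i$ maps $H^0(\omega_C(-Q))$ into a line. So $H^0(\omega_C(-Q))$ is isotropic for $\kappa$, and its image in the above plane has dimension at most $1$. Thus $h^0(\omega_C(-D-Q))\geq g-3$, that is, $h^0(2D)\geq4$. This contradicts Clifford's theorem.
\end{proof}

\subsection{Lifting the differential of a pencil}

We now have $h^1(N)=0$. So an effective divisor $G$ imposes
\begin{equation}\label{conditions}
\deg G-h^0(\eta(G))
\end{equation}
conditions on $H^0(N)$.

\begin{lemma}\label{one}
We have $h^0(\eta(D))=1$. If $d=3$, then $dx$ is surjective.
\end{lemma}

\begin{proof}
We know that $h^0(\eta(D))\geq1$. If $h^0(\eta(D))\geq2$, then $d=3$ and $C$ is trigonal. Moreover $\eta(p_1+p_2)$ has a nonzero section. As a meromorphic section of $\eta$ it has poles at both points, because $N$ has no base point. Its square is a function of degree $4$. A curve with functions of degrees $3$ and $4$ has genus at most $6$, a contradiction. For $d=3$ the divisor $D$ therefore imposes two conditions, and Lemma \ref{jets} gives the last claim.
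\end{proof}

We trivialize $\eta$ near all the $p_i$ by one choice of $\sigma$ near $f(p_i)$. By \eqref{value}, \eqref{relation} and Serre duality, there is $\phi\in H^0(\eta(D))$ with polar part $a_i/t_i$ at $p_i$. Its divisor of zeros $D'$ has degree $d$ and is disjoint from $D$. We put
\[
z=\phi^2\in\bC(C),\qquad B=D+D'.
\]
Then $\eta\cong\cO_C(D'-D)$, $h^0(D')=1$ and $\operatorname{div}(z)=2D'-2D$. We regard the sections of a divisor as rational functions.

\begin{proposition}\label{lifting}
There are an effective divisor $Z$ on $C$ and a linear map $\psi\colon T\to H^0(B+Z)$ with the following properties.
\begin{enumerate}
\item The meromorphic section $\alpha=dz/z-\psi$ of $\Omega^1_{\cC}|_C$ vanishes on $\ker dF$. Here $\psi$ is viewed as a covector on $U$ whose coefficients are functions on $C$.
\item $h^0(B+Z)+h^0(N(-Z))\geq g$.
\item $\deg N(-Z)\geq g/2-1+d$.
\end{enumerate}
\end{proposition}

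\begin{proof}
Let $\cM\subset T_{\cC}|_C$ be the kernel of $dF$. Since $f$ is an immersion, the projection to $T\otimes\cO_C$ identifies $\cM$ with the kernel of the evaluation map $T\otimes\cO_C\to N$.

The function $z$ extends to $\cC$, so $dz/z$ defines a map $T_{\cC}|_C\to\cO_C(B)$. Let $\cE$ be the cokernel of the resulting map $\cM\to(T\otimes\cO_C)\oplus\cO_C(B)$. It fits in an exact sequence
\[
0\to\cO_C(B)\to\cE\to N\to0,
\]
in which every section of $N$ lifts to $\cE$. Hence $h^0(\cE)\geq g$.

By the theorem of Segre and Nagata \cite{N}, a rank two bundle $\cE$ has a line subbundle $\Lambda$ with $2\deg\Lambda\geq\deg\cE-g$. In our case $\deg\Lambda\geq g/2-1+d>\deg B$. So $\cO_C(B)$ maps nontrivially to $\cE/\Lambda$, and we can write
\[
\cE/\Lambda=\cO_C(B+Z),\qquad\Lambda\cong N(-Z),\qquad Z\geq0.
\]
This gives (2) and (3). Let $-\psi$ be the composition $T\to H^0(\cE)\to H^0(B+Z)$. Then (1) expresses the fact that $\cM$ maps to zero in $\cE/\Lambda$.
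\end{proof}

\begin{proposition}\label{covering}
There is a covering $\gamma\colon C\to C_0$ of degree at least $2$ such that $\bC(C_0)$ contains $z$ and $H^0(B+Z)$.
\end{proposition}

\begin{proof}
Put $A=B+Z+D$, $a=\deg A$ and $r=h^0(A)-1$. The space $H^0(A)$ contains $z$ and $H^0(B+Z)$. So it is enough to show that the map given by $|A|$ is not birational onto its image.

We have $\omega_C(-A)\cong N(-Z-3D)$. By Riemann--Roch and Proposition \ref{lifting},
\begin{gather*}
a-2r=g+1-h^0(A)-h^1(A)\leq 3d+1\leq10,\\
\deg\omega_C(-A)\geq g/2-1-2d\geq g/2-7.
\end{gather*}
It follows that
\begin{equation}\label{speciality}
2h^1(A)=\deg\omega_C(-A)+2-(a-2r)\geq g/2-15\geq25.
\end{equation}
If the map is birational, then $r\geq2$, and Castelnuovo's bound \cite[Chapter III, \S2]{ACGH} gives
\[
g\leq\sum_{j\geq1}\max\{0,\,a-1-j(r-1)\}\leq(a-r)+\sum_{i\geq0}\max\{0,\,11-i(r-1)\}.
\]
For $r=2$ we get $g\leq12+66=78$. For $3\leq r\leq11$ we get $g\leq21+36=57$. For $r\geq12$ we get $h^1(A)=g-a+r\leq11$, against \eqref{speciality}.
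\end{proof}

We spread $\gamma$ to a map $\cC\to\cC_0$ over $U$, and we spread $\psi$ as well. Then $\alpha$ is the pull-back of a nonzero meromorphic $1$-form on $\cC_0$. This allows us to apply Lemma \ref{local} to the restrictions of $F$ to two sheets of $\gamma$. These restrictions are distinct, because $f$ is birational onto its image.

The poles of $z$ are the points of $D$, and they are all double. So the support of $D$ is a union of fibres of $\gamma$. The points of any one of these fibres have the same ramification index, which is $1$ or $2$.

\subsection{The ramified case}

\begin{proposition}\label{ramified}
Under the hypothesis $(*)$, the covering $\gamma$ is not ramified at any point of $D$.
\end{proposition}

\begin{proof}
Suppose that it is ramified at one of them, which we may call $p_1$. If $d=2$ it is ramified at $p_2$ too, since otherwise the fibre through $p_2$ would consist of at least two unramified points of $D$. We put $D_1=D$ if $d=2$, and $D_1=p_1$ if $d=3$.

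Take the coordinate $t=1/\phi$ near $p_1$. Then $t^2=1/z$ is a coordinate on $C_0$, and $\alpha$ is invariant under $t\mapsto-t$. We apply Lemma \ref{local}(1) to $F(t,u)$ and $F(-t,u)$. Here $c_0=2b_1$, so $\hat x$ has rank at most $2$. By Lemma \ref{jets} the divisor $D+D_1$, of degree $4$, imposes at most two conditions on $H^0(N)$. By \eqref{conditions} we get $h^0(D'+D_1)\geq2$.

On the other hand $H^0(D'+D_1)\subset H^0(B)\subset\bC(C_0)$. A function pulled back from $C_0$ cannot have a simple pole at a ramification point of $\gamma$. Hence $H^0(D'+D_1)=H^0(D')=\bC$, a contradiction.
\end{proof}

\subsection{The unramified case}

\begin{proposition}\label{unramified}
Under the hypothesis $(*)$, the covering $\gamma$ is ramified at some point of $D$.
\end{proposition}

\begin{proof}
Suppose not. Then $\deg\gamma$ divides $d$, so $\deg\gamma=d$ and $D=\gamma^*w$ for a point $w\in C_0$. Near $w$ we choose a coordinate $t$ with $z=t^{-2}$, and we use it as the coordinate $t_i$ at each $p_i$. Then $a_i=\pm1$ in \eqref{relation}. Let $F_i=x+tb_i+O(t^2)$ be the restriction of $F$ to the sheet through $p_i$.

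\smallskip
\noindent\emph{The case $d=3$.} By Lemma \ref{one} the map $dx$ is surjective. We apply Lemma \ref{local}(2) to the pairs $(F_1,F_2)$ and $(F_1,F_3)$. The form $\ell\neq0$ is the same for both, because $\ell\circ dx$ is determined by $\alpha_0$. So $\ell(b_1)=\ell(b_2)=\ell(b_3)$. Since $a_1+a_2+a_3$ is odd, \eqref{relation} shows that this common value is zero. But $b_1$ and $b_2$ are independent, and we get $\ell=0$, a contradiction.

\smallskip
\noindent\emph{The case $d=2$.} By $(*)$ the curve $C_0$ has genus at least $2$. The function $z$ has polar divisor $2w$ on it, so $|2w|$ is its unique $g^1_2$. We claim that
\begin{equation}\label{even}
H^0(B+Z)\subset\bC(z).
\end{equation}

Let $M$ be the largest divisor on $C_0$ with $\gamma^*M\leq B+Z$. We have $2\deg M\leq\deg Z+4$ and $H^0(B+Z)=H^0(M)$. Since $\eta(Z)\cong\cO_C(B+Z-2D)$, we also have $h^0(\eta(Z))=h^0(M-2w)$. By Riemann--Roch,
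\[
h^0(N(-Z))=g-1-\deg Z+h^0(\eta(Z)).
\]
Hence Proposition \ref{lifting}(2) gives
\[
h^0(M)+h^0(M-2w)\geq\deg Z+1\geq2\deg M-3.
\]
If \eqref{even} fails, a general divisor of $|2w|$ imposes two conditions on $H^0(M)$. Then $h^0(M-2w)=h^0(M)-2$, and so $h^0(M)\geq\max(2,\deg M)$. On a curve of genus at least $2$, Riemann--Roch and Clifford's theorem then force $|M|$ to be the $g^1_2$. In that case \eqref{even} holds, so the claim is proved.

The polar divisor of a nonconstant element of $\bC(z)$ contains a whole fibre of $z$, and $B$ contains no such fibre. So $h^0(\eta(2D))=h^0(B)=1$, and $2D$ imposes three conditions on $H^0(N)$. By Lemma \ref{jets} the map $\hat x$ has rank $3$. In particular $dx$ is surjective, and Lemma \ref{local}(2) applies.

In the coordinates $(t,u)$ we have $\alpha=-2\,dt/t-\psi$. By \eqref{even} the coefficients of $\psi$ are even functions of $t$. If they are all regular at $t=0$, then $\alpha_0=-2\,dt$. This gives $\ell\circ dx=0$, so $\ell=0$, which is false. Hence $\psi$ has a pole of order at least $2$, and $\alpha_0$ does not involve $dt$. Then $\ell(b_1)=0=\ell(c_0)$, so $[c_0]=[b_1]$ at the general point of $U$. By Lemma \ref{local}(1) the map $\hat x$ has rank at most $2$, a contradiction.
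\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take a curve of $V_g(X)$ whose normalization is neither hyperelliptic nor bielliptic, and a component $V$ containing it. The hyperelliptic and bielliptic loci are closed in the moduli space of smooth curves of genus $g$. By simultaneous normalization, the normalization $C$ of the general curve of $V$ lies in neither of them.

If this general curve were not nodal, $(*)$ would hold. By Proposition \ref{split} the bundle $\eta$ would be nontrivial, so Proposition \ref{covering} would provide a covering $\gamma$. Propositions \ref{ramified} and \ref{unramified} show that no such covering exists. Hence the nodal curves are dense in $V$. \qed

\end{document}
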